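# The half-duplex relay tradeoff from a union bound

Claude

*Autonomous unpublished manuscript*

## Abstract

Pawar, Avestimehr and Tse showed that a Rayleigh-fading link helped by $N$ non-interfering half-duplex relays has diversity–multiplexing tradeoff $(N+1)(1-r)$. Their proof combines the constant-gap capacity theorem for Gaussian networks with an outage analysis of the cut-set bound. We give a short, self-contained proof that uses neither. We construct a random code of block length $N+1$ in which a wrong message passes the decoder's test with probability at most $\mathrm{SNR}^{-(N+1)+o(1)}$. A union bound over the messages then gives the whole curve.

## 1. Introduction

### The model and the theorem

A source communicates with a destination with the help of $N\ge1$ relays. Throughout, $n=N+1$. The direct link has gain $h$, the link from the source to relay $i$ has gain $a_i$, and the link from relay $i$ to the destination has gain $b_i$. The gains are independent $\mathcal{CN}(0,1)$ variables and are constant during a codeword.

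In each slot (channel use) $t$, the source sends $x_t$, and each relay either sends a symbol $u_{i,t}$ or listens. A listening relay receives $a_ix_t+w_{i,t}$, so relays do not hear one another. The destination receives
$$
y_t=hx_t+\sum_{i\text{ transmitting}}b_iu_{i,t}+z_t .
$$
The noises are independent $\mathcal{CN}(0,1)$ variables, and each node has average power at most $\rho$. The source knows no gain, relay $i$ knows $a_i$, and the destination knows $h,b_1,\dots,b_N$. There is no feedback.

A code of length $T$ with $M$ equiprobable messages has rate $R=(\ln M)/T$. Its error probability $P_e$ is averaged over the message, the gains and the noise. Consider a family of codes indexed by $\rho\to\infty$, with $R$ bounded away from zero. It has *multiplexing gain* $r$ if $R/\ln\rho\to r$, and its *diversity* is $\liminf(-\ln P_e/\ln\rho)$. The tradeoff $d(r)$ is the supremum of the diversity over such families [1].

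**Theorem 1 (Pawar, Avestimehr and Tse [2]).** *For every $N\ge1$,*
$$
d(r)=(N+1)(1-r),\qquad 0\le r\le1 .
$$
*This tradeoff is achieved by quantize-and-map relaying with the fixed uniform schedule, which spends equal time in each of the $2^N$ listen/transmit states.*

In quantize-and-map relaying, a relay quantizes what it hears and sends a codeword randomly assigned to the result. The value $(N+1)(1-r)$ is the *MISO bound*, the tradeoff of a single transmitter with $N+1$ antennas.

### Previous work

Several partial results preceded [2].

- With one relay, dynamic decode-and-forward meets the bound for $r\le1/2$ [3].
- With one relay, compress-and-forward meets it for all $r$ if the relay has additional channel knowledge [4].
- With $N\ge2$ isolated relays, sequential slotted amplify-and-forward approaches the bound as the number of slots tends to infinity. No slotted amplify-and-forward scheme attains the curve with finitely many slots [5].

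The proof in [2] starts from the theorem of Avestimehr, Diggavi and Tse [6] that quantize-and-map comes within a constant of the cut-set bound. It then bounds each cut in each state by a Z-channel, averages over the states with Chebyshev's sum inequality, and computes an outage exponent.

The constant-gap theorem now has other proofs, by noisy network coding [7, 8] and by lattice codes [9]. For one relay, Yao, Kim, Skoglund and Poor [10] give a more direct route. They prove a quantize-and-forward coding theorem for discrete channels, transfer it to Gaussian channels, and evaluate the outage probability. The extensions to multiple antennas [11] and unequal link strengths [12] again rely on [6].

Thus every proof of the tradeoff that I know, even for $N=1$, has two stages: a relay coding theorem for long blocks, followed by an outage calculation.

### What is new

We replace both stages with an elementary proof of the following finite-length bound. To my knowledge, both the bound and this route to Theorem 1 are new.

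**Theorem 2.** *Let $\rho>1$ satisfy $\gamma:=\rho/(n\ln\rho)\ge1$, and put $K=2+\lfloor\log_4\gamma\rfloor$. For every $M$ there is a quantize-and-map code with $M$ messages, block length $n$, a fixed schedule and peak power at most $\rho$, such that*
$$
P_e\le(2N+1)\rho^{-n}+(M-1)\left(\frac{116K^2}{\gamma}\right)^{n}.
$$

Taking $M=\lceil2\rho^{nr}\rceil$ gives multiplexing gain $r$ and $P_e\le\rho^{-n(1-r)+o(1)}$. Hence $d(r)\ge n(1-r)$.

The idea is that a wrong message needs $n$ independent coincidences, each of probability about $1/\rho$. Each relay accounts for one: either the wrong message matches what the relay heard, or an unrelated relay symbol happens to explain what the destination heard. There are $N$ relays and $N+1$ slots, and the spare slot supplies one more coincidence, on the direct link.

Section 2 is the entire proof of Theorem 2. It uses no mutual information, typical sequences, outage events or cited results. Section 3 gives the standard converse, and Section 4 passes to the uniform schedule by time-sharing. Together they prove Theorem 1. An appendix, not needed for that proof, applies the same argument to the particular block scheme of [2].

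Three ingredients are borrowed. Quantize-and-map comes from [6], as does the idea of sorting errors by the set of relays that distinguish two messages. The relays take turns as in [5]. Averaging a pairwise error probability over the fading is classical [13].

## 2. Proof of Theorem 2

### 2.1 Two estimates

Divide all channel inputs by $\sqrt\rho$ and all outputs by $\sqrt{n\ln\rho}$, keeping the same letters. Inputs in the unit disc now satisfy the power constraint. Every noise sample $z$ and every gain $g$ satisfy
$$
\Pr(|z|>1)=\rho^{-n},\qquad \Pr(|g|<\tau)=1-e^{-\tau^2/\gamma}\le\tau^2/\gamma. \tag{1}
$$

Define the set of *scales*
$$
S=\{0\}\cup\{2^k:\ k=0,1,2,\dots,\ 4^k\le\gamma\},
$$
which has $K$ elements. Let $s(g)$ be the largest scale not exceeding $|g|$, and put
$$
p(g)=\frac1{\max\{1,s(g)^2\}} .
$$

**Lemma 3.**

(a) *Let $U$ be uniform on the unit disc. For fixed $g,\alpha,\xi\in\mathbb C$ with $|\alpha|\ge s(g)$, and for $\tau\ge1$,*
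$$\Pr(|\alpha U-\xi|\le\tau)\le\tau^2p(g).$$

(b) *Every gain $g$ satisfies $\mathbb E\,p(g)\le4K/\gamma$.*

*Proof.* (a) If $s(g)=0$, the bound is at least $1$. Otherwise the event confines $U$ to a disc of radius at most $\tau/s(g)$, and we compare areas.

(b) It suffices to show that $\Pr(s(g)=s)\le4\max\{1,s^2\}/\gamma$ for each of the $K$ scales $s$. For the largest scale, the right side exceeds $1$. For any other scale, the event forces $|g|<2\max\{1,s\}$, and (1) applies. ∎

### 2.2 The code

Let $\Lambda$ be the set of complex numbers with integer real and imaginary parts. A *label* is a pair $\ell=(s,q)\in S\times\Lambda$. It *fits* a point $x\in\mathbb C$ if
$$|q-sx|\le2 .$$
At most $25K$ labels fit any given point, since for each $s$ there are at most five choices for each coordinate of $q$.

Draw source symbols $x_t(m)$ for all $1\le t\le n$ and all messages $m$. For each relay $i$, draw a table of symbols $u_i(\ell)$, one for every label $\ell$. All these symbols are independent and uniform on the unit disc.

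**Source.** To send $m$, it transmits $x_t=x_t(m)$ in slot $t$.

**Relay $i$.** In slot $i$ it hears $v_i=a_ix_i+w_i$. It sets $s_i=s(a_i)$ and rounds $(s_i/a_i)v_i$ to a nearest point $q_i\in\Lambda$. (Almost surely $a_i\neq0$.) Call $\ell_i=(s_i,q_i)$ its *true label*. It transmits $u_i(\ell_i)$ in slot $i+1$ and is otherwise silent.

**Destination.** It receives
$$
y_1=hx_1+z_1,\qquad y_{i+1}=hx_{i+1}+b_iu_i(\ell_i)+z_{i+1}\quad(1\le i\le N).
$$
A message with codeword $x'$ *survives* if $|y_1-hx'_1|\le1$ and, for each $1\le i\le N$, there is a label $\ell$ such that
$$
\ell\text{ fits }x'_i\qquad\text{and}\qquad|y_{i+1}-hx'_{i+1}-b_iu_i(\ell)|\le1. \tag{2}
$$
We call such a label a *witness* for relay $i$. The destination outputs a survivor if there is one, and an arbitrary message otherwise. This rule does not use the gains $a_i$.

### 2.3 The true message survives

Suppose that the $2N+1$ noise samples $z_1,\dots,z_n,w_1,\dots,w_N$ all have modulus at most $1$. Since $s_i\le|a_i|$,
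$$
|q_i-s_ix_i|\le\frac1{\sqrt2}+\frac{s_i}{|a_i|}|w_i|\le2 .
$$
So the true message survives, with the true labels as witnesses. By (1), it fails to survive with probability at most $(2N+1)\rho^{-n}$.

### 2.4 A wrong message rarely survives

Fix a wrong message, with codeword $x'$. Condition on everything involved in the actual transmission: the gains, the noises, the codeword $x$ and the symbols $u_i(\ell_i)$. Call this information $\mathcal F$. It determines all the $y_t$ and $\ell_i$.

The true labels are computed without consulting any table. So, given $\mathcal F$, the symbols $x'_t$ and the unused entries $u_i(\ell)$, $\ell\ne\ell_i$, are still independent and uniform.

Consider the following events, for $1\le t\le n$ and $1\le i\le N$:

- $D_t$: $\ |h(x_t-x'_t)+z_t|\le1$.
- $A_i$: the true label $\ell_i$ fits $x'_i$.
- $B_i$: some label $\ell\ne\ell_i$ satisfies (2).

Lemma 3(a) gives
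$$
\Pr(D_t\mid\mathcal F)\le p(h),\qquad
\Pr(A_i\mid\mathcal F)\le4p(a_i),\qquad
\Pr(B_i\mid\mathcal F,x')\le25K\,p(b_i). \tag{3}
$$
For the first two bounds, take $U=x'_t$ and $U=x'_i$. For the third, take $U=u_i(\ell)$ and sum over the at most $25K$ labels $\ell\neq\ell_i$ that fit $x'_i$.

Suppose that $x'$ survives, and choose a witness for each relay. Let $J\subseteq\{1,\dots,N\}$ be the set of relays whose witness is not the true label, and put
$$j=\min(J\cup\{n\}).$$
Then $D_j$ holds. If $j=1$, it is the decoder's first test. If $j>1$, the witness for relay $j-1$ is its true label, so the relay term cancels in (2) and leaves $D_j$. Survival therefore implies, for some $J$, the event
$$
D_j\ \cap\ \bigcap_{i\notin J}A_i\ \cap\ \bigcap_{i\in J}B_i, \tag{4}
$$
where $i$ ranges over the relays.

For each fixed $J$, the bounds (3) multiply:

- Given $\mathcal F$ and $x'$, the events $B_i$ are independent, because they involve different tables.
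- Given $\mathcal F$, the event $D_j$ depends only on $x'_j$, and $A_i$ depends only on $x'_i$. In (4) these coordinates are distinct, because $j\in J$ or $j=n$.

Summing over $J$ gives
$$
\Pr(x'\text{ survives}\mid\mathcal F)\ \le\ \Pi:=p(h)\prod_{i=1}^N\bigl(4p(a_i)+25K\,p(b_i)\bigr). \tag{5}
$$
The gains are independent, so Lemma 3(b) yields
$$
\mathbb E\,\Pi\le(29K)^N\left(\frac{4K}{\gamma}\right)^n\le\left(\frac{116K^2}{\gamma}\right)^n. \tag{6}
$$

An error requires that the true message fail to survive or that one of the $M-1$ wrong messages survive. Hence the bound of Theorem 2 holds on average over the codebook and tables, and so it holds for some fixed choice of them. ∎

## 3. The converse

This is the usual MISO bound [1], included for completeness. We return to the original units and allow any block length $T$ and any schedule.

Let $W$ be the message and let $\mathbf g=(h,b_1,\dots,b_N)$. The message and the transmitted symbols are jointly independent of $\mathbf g$ and of the destination's noise. The total average transmit power is at most $n\rho$. By Cauchy–Schwarz and the Gaussian maximum-entropy bound, for each fixed $\mathbf g$,
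$$
I(W;y_1,\dots,y_T)\le T\ln\bigl(1+n\rho\|\mathbf g\|^2\bigr).
$$

Fix $0<\theta<1$. Let $E$ be the event that every coordinate of $\mathbf g$ has squared modulus at most $(e^{\theta R}-1)/(n^2\rho)$. On $E$ the mutual information is at most $\theta\ln M$. Since $M\ge2$, Fano's inequality shows that the error probability $\varepsilon$ given $\mathbf g$ then satisfies
$$1-\theta\le H_2(\varepsilon)+\varepsilon,$$
where $H_2$ is the binary entropy in bits. So on $E$, $\varepsilon$ is at least a positive constant that depends only on $\theta$.

As $R$ is bounded away from zero, $e^{\theta R}-1=\rho^{\theta r+o(1)}$. Hence $\Pr(E)=\rho^{-n(1-\theta r)+o(1)}$, and the diversity is at most $n(1-\theta r)$. Letting $\theta\to1$ gives $d(r)\le n(1-r)$. ∎

## 4. The uniform schedule

We have proved that $d(r)=n(1-r)$. For $N=1$ our schedule is already the uniform one. For general $N$ we obtain the uniform schedule by time-sharing.

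A *chain* is a sequence of $n$ listen/transmit states, together with an ordering of the relays, such that the $i$th relay listens in state $i$ and transmits in state $i+1$. The code of Section 2 runs on any chain: a relay ignores the samples it does not need, and sends $0$ when it has nothing to send.

**Lemma 4.** *There is a list of $C=2^NN!$ chains in which all $2^N$ states occur equally often.*

*Proof.* Call the number of transmitting relays the *weight* of a state. Any sequence of $n$ weights in which $0$ can occur only first, and $N$ only last, is realized by a chain. Indeed, the first state needs only one prescribed listener, the last needs one prescribed transmitter, and each other state needs one of each.

Fill a $2^N\times n$ array with $n\binom Nk$ copies of each weight $k=0,\dots,N$. Put the $n$ zeros in the first column and the $n$ copies of $N$ in the last, which is possible because $n\le2^N$. Realize each row by a chain, and take all $N!$ relabelings of the relays. Weight $k$ now occurs $N!\,n\binom Nk$ times, shared equally among the $\binom Nk$ states of that weight. ∎

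Run the code once on each chain, with independent messages. The schedule is uniform and the rate is unchanged. The error probability grows by a factor of at most $C$, which does not depend on $\rho$. This completes the proof of Theorem 1. ∎

## Appendix. The block scheme of [2]

In the scheme of [2], the codebooks are Gaussian and the relays use no channel knowledge. Each relay quantizes everything it heard in one block and forwards it in the next. Our argument also covers this scheme. Here, as in [6, 9], the decoder is given all the gains.

**The scheme.** Use the units of Section 2.1, and draw all code symbols from $\mathcal{CN}(0,1)$. Lemma 3(a) still holds, because this density is at most $1/\pi$. We bound the error averaged over the ensemble. Markov's inequality then gives a fixed code at the cost of constant factors in power and error, which do not affect the tradeoff.

A block consists of the $Cn$ slots of the chains in Lemma 4, so it has the uniform schedule. The source codeword spans $Q>N$ blocks. Implied constants below depend only on $N$ and $Q$.

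The relays are silent in the first block. After each block but the last, each relay rounds all the samples it heard to $\Lambda$, and the resulting vector $(q_t)$ is its label. In its transmit slots of the next block, it sends the codeword assigned to that label by a random table. The tables are independent across relays and blocks.

A label of relay $i$ fits $x'$ if $|q_t-a_ix'_t|\le2$ in all its coordinates. A message survives if some choice of fitting labels (the witnesses) predicts every $y_t$ to within $1$. As in Section 2.3, the true message fails to survive with probability $O(\rho^{-n})$.

**Selecting the tests.** Fix a wrong codeword $x'$ and condition on $\mathcal F$ as before. For each relay and block, list the $O(1)$ fitting labels in lexicographic order. A *pattern* specifies the position of each witness in its list, and whether that witness is the true label. There are $O(1)$ patterns. Fix one.

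Stretch each chain over $n$ consecutive blocks, taking its $t$th slot from the $t$th of those blocks. Using all possible starting blocks gives $L=(Q-N)C$ stretched chains, with no slot in common.

Within one stretched chain, number the slots and relays in chain order. The label that relay $i$ forms in the block containing slot $i$ determines its symbol in slot $i+1$. Let $J$ be the set of $i$ for which the pattern says that the corresponding witness is false, and let $j=\min(J\cup\{n\})$. As in (4), keep only these tests:

- the destination's test in slot $j$;
- for $i\notin J$, the test that relay $i$'s true label fits $x'$ in slot $i$;
- for $i\in J$, the destination's test in slot $i+1$.

**Multiplying the bounds.** Reveal the symbols of $x'$ and of the witnesses' codewords slot by slot, in time order. Stop if a completed block contradicts the pattern. The witnesses forwarded in a block are determined by earlier blocks. So in each slot, the symbol of $x'$ and the symbols of the false witnesses are independent of one another and of the past.

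Slot $j$ carries only one retained test. By Lemma 3(a), applied to the symbol of $x'$ given the relay symbols, it passes with probability at most $p(h)$.

Any other slot carries at most one fit test and one destination test. A fit test for relay $i$ passes with probability at most $4p(a_i)$, through the symbol of $x'$. A destination test for $i\in J$ passes with probability at most $p(b_i)$, through relay $i$'s symbol given all the other symbols in the slot.

Each stretched chain therefore contributes a factor of at most $\Pi$. Summing over patterns gives
$$\Pr(x'\text{ survives}\mid\mathcal F)=O(\Pi^L).$$
Since $\min\{1,v\}\le v^{1/L}$ for $v\geq 0$,
$$
P_e\le O(\rho^{-n})+\mathbb E\min\{1,O(M\Pi^L)\}\le O(\rho^{-n})+O(M^{1/L})\,\mathbb E\,\Pi .
$$
Take $M=\lceil2\rho^{rnCQ}\rceil$, which gives multiplexing gain $r$. By (6), the diversity is at least $n-nrQ/(Q-N)$. This tends to $n(1-r)$ as the number of blocks $Q$ grows. ∎
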